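\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{Int}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\twistbox}[3]{\draw[fill=white] (#1,-.6) rectangle (#2,.6) node[pos=.5]{\small$#3$};}

\title{Hyperbolic covering knots from ideal octahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Silver and Whitten: the group of any knot $k$ is the image, with meridian and longitude preserved, of the groups of hyperbolic knots of unbounded volume that are ribbon concordant to $k$ and share its Alexander invariant. The hyperbolic structures come from gluing regular ideal octahedra and Dehn filling. The hyperbolization theorem is not needed.
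\end{abstract}

\maketitle

\section{Introduction}

In studying maps between knot exteriors, one would like to know whether geometric conditions on the source restrict the target. D.~Silver and W.~Whitten \cite{SW} showed that hyperbolicity does not. For any knot $k$ they found hyperbolic knots $\tilde k$, of volume as large as desired, whose groups map onto that of $k$ preserving meridian and longitude. Their knots are also ribbon concordant to $k$ and share its Alexander invariant. The proof reduces to prime knots, and then checks the hypotheses of Thurston's hyperbolization theorem for an auxiliary link by a long analysis of spheres and tori, with help from a computer.

Much of the theorem is also contained in A.~Kawauchi's imitation theory \cite{Kaw1,Kaw2}. The closest earlier simplification is due to R.~Myers \cite{My2}, who ties hyperbolic tangles into the bands of a Seifert surface. His argument uses the tangles of \cite{My1}, a construction of boundary tangles due to Cochran and Orr, a gluing lemma for atoroidal manifolds and the hyperbolization theorem. Large volume is then obtained from Haken numbers and J{\o}rgensen's theorem.

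The proof below needs none of these. We begin with a graph whose complement consists of two regular ideal octahedra, and change it by two local moves, each of which preserves hyperbolicity. No incompressible surfaces have to be examined, and the volume estimate is a count of moves. Beyond rigidity, the only substantial geometric input is the hyperbolic Dehn filling theorem, which \cite{SW} also uses. Both algebraic conclusions are read off from one concordance.

The two moves belong to the calculus of knotted trivalent graphs \cite{DT}. R.~van der Veen \cite{vdV} described their octahedral geometry, and gluing along thrice-punctured spheres goes back to C.~Adams \cite{Ad}. Lemma~\ref{triangle}, the first half of the proof of Lemma~\ref{unzip}, and the way a crossing is made in Lemma~\ref{chords} are taken from these sources; we include the proofs. Compensating twists are a familiar device (see \cite{St}, for example), and handles that cancel only up to homotopy are as old as \cite{Maz}. What appears to be new is the combination of these ideas, and in particular the construction in Lemma~\ref{lassos}.

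\section{Statement of results}

Knots are smooth and oriented, and lie in $S^3$. We write $\pi k$ for the fundamental group of the exterior of $k$, based on the boundary torus, so that a meridian $m$ and a longitude $l$ are elements of $\pi k$. The \emph{Alexander invariant} of $k$ is the homology of the infinite cyclic cover of the exterior, as a $\Z[t^{\pm1}]$-module.

\begin{defn}
Following \cite{SW}, write $k_1\succeq_1k_2$ if some epimorphism $\pi k_1\to\pi k_2$ takes the meridian and longitude of $k_1$ to those of $k_2$.
\end{defn}

A knot $k_1$ is \emph{ribbon concordant} to $k_0$ if $k_0\times\{0\}$ and $k_1\times\{1\}$ cobound a smooth annulus in $S^3\times[0,1]$ on which height is a Morse function without local maxima \cite{Go}.

\begin{thm}[Silver--Whitten]\label{main}
For every knot $k$ and every real number $V$, there is a hyperbolic knot $\tilde k$ such that
\begin{itemize}
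\item[\rm(i)] $\tilde k\succeq_1k$;
\item[\rm(ii)] $\tilde k$ and $k$ have isomorphic Alexander invariants;
\item[\rm(iii)] the volume of $S^3\setminus\tilde k$ exceeds $V$;
\item[\rm(iv)] $\tilde k$ is ribbon concordant to $k$.
\end{itemize}
\end{thm}

The proof gives a little more.

\begin{cor}\label{perfect}
The epimorphism in Theorem~\ref{main} can be chosen to have perfect kernel.
\end{cor}

The two groups then have the same quotient by each term of the derived series. Hyperbolic knots with that property were obtained earlier from imitation theory; see \cite{Fr}.

\section{Proof of Theorem 2.2}

The plan is to attach arcs to $k$ so as to form a hyperbolic graph of large volume. We then detach one end of each arc and make it terminate on a small unknotted circle instead. Replacing the arcs by highly twisted bands produces $\tilde k$. The bands will be trivial up to homotopy, and this accounts for (i) and (ii).

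By a \emph{graph} we mean a finite trivalent graph $G$ tamely embedded in $S^3$. Loops, multiple edges and circles without vertices are allowed. Let $M(G)$ be obtained from $S^3\setminus G$ by removing a small open ball about each vertex. Its boundary consists of thrice-punctured spheres. We call $G$ \emph{hyperbolic} if $M(G)$ has a complete hyperbolic metric of finite volume with totally geodesic boundary, and we denote the volume by $\vol(G)$. Each edge of $G$ then corresponds to an annular cusp. For a knot this is the usual notion. We use three standard facts.

\smallskip
(A) Any homeomorphism between complete, finite-area hyperbolic thrice-punctured spheres is isotopic to an isometry. Hence if we take the manifolds $M(G)$ of one or more hyperbolic graphs and identify some of their boundary components in pairs, the result is a complete hyperbolic manifold with geodesic boundary and the same total volume (compare \cite{Ad}). To see completeness, give the horospherical cross-sections of all the annular cusps the same small circumference, so that they fit together.

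\smallskip
(B) Select some cusps of a complete, orientable, finite-volume hyperbolic $3$-manifold $M$ without boundary. After finitely many slopes are excluded on each, every Dehn filling of the selected cusps is hyperbolic, with volume greater than $\vol(M)-1$. This is Thurston's Dehn filling theorem \cite[Chapters 5 and 6]{WT}; see also \cite{NZ}.

\smallskip
(C) A graph $G$ with vertices is hyperbolic if and only if the double of $M(G)$ along its boundary has a complete hyperbolic metric of finite volume, and that volume is then $2\vol(G)$. This is a consequence of Mostow--Prasad rigidity; see \cite[Section 2.1]{HHMP}.

\smallskip
Figure~\ref{moves} shows the two moves. A \emph{triangle move} replaces a vertex by a small triangle. Equivalently, it adds a short arc between two of the edges at the vertex. For the second move, let $e$ be an edge that is not a loop. Write a regular neighborhood of $e$ as $N=D^2\times[-1,1]$, where the two other edge-ends at one vertex of $e$ leave through $D^2\times\{-1\}$, and those at the other vertex leave through $D^2\times\{1\}$. To \emph{unzip $e$ with $h$ half-twists} is to replace $G\cap N$ by the $2$-string braid with $h\in\Z$ half-twists. In figures, twists are counted relative to the page.

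\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=7mm,y=7mm,thick]
\draw (-1,.8)--(0,0)--(1,.8) (0,0)--(0,-1.1);
\node at (1.7,0){$\to$};
\begin{scope}[shift={(3.4,0)}]
\draw (-1,.8)--(-.45,.36)--(.45,.36)--(1,.8)
 (-.45,.36)--(0,-.5)--(.45,.36) (0,-.5)--(0,-1.1);
\end{scope}
\begin{scope}[shift={(8.5,0)}]
\draw (-1.4,.7)--(-.6,0)--(-1.4,-.7) (1.4,.7)--(.6,0)--(1.4,-.7)
 (-.6,0)--node[above]{$e$}(.6,0);
\end{scope}
\node at (10.7,0){$\to$};
\begin{scope}[shift={(13,0)}]
\draw (-1.5,.7)--(-.9,.35)--(.9,.35)--(1.5,.7)
 (-1.5,-.7)--(-.9,-.35)--(.9,-.35)--(1.5,-.7);
\twistbox{-.6}{.6}{h}
\end{scope}
\end{tikzpicture}
\caption{Triangle move and unzip}
\label{moves}
\end{figure}

Let $v_8=3.66\ldots$ be the volume of a regular ideal octahedron.

\begin{lem}\label{triangle}
The planar tetrahedral graph $T$ is hyperbolic, with volume $2v_8$. A triangle move preserves hyperbolicity and adds $2v_8$ to the volume.
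\end{lem}

\begin{proof}
The sphere containing $T$ cuts $M(T)$ into two solid tetrahedra with vertices truncated and edges deleted. Each is an octahedron with its vertices deleted. Realize both as regular ideal octahedra. They are glued by the identity along four pairwise nonadjacent faces. Since all dihedral angles are $\pi/2$, the other faces form a totally geodesic boundary.

A triangle move on $G$ glues a copy of $M(T)$ to $M(G)$ along one boundary component, so (A) gives the second statement.
\end{proof}

\begin{lem}\label{unzip}
Let $e_1,\dots,e_r$ be pairwise disjoint edges of a hyperbolic graph $G$, none of them a loop. Unzip each $e_j$ with $h_j$ half-twists. If all the $|h_j|$ are sufficiently large, then the resulting graph $G'$ is hyperbolic, and $\vol(G')>\vol(G)-1$.
\end{lem}

\begin{proof}
Write $h_j=\epsilon_j+2q_j$ with $\epsilon_j\in\{0,1\}$. There are finitely many choices of the $\epsilon_j$, so we may fix them. Form $G^*$ by unzipping each $e_j$ with $\epsilon_j$ half-twists and adding the circle $c_j=\partial D^2\times\{0\}$ of its neighborhood $N_j$. Cut $M(G^*)$ along the twice-punctured disks bounded by the $c_j$. Up to homeomorphism, this deletes all of each $N_j$ except the interiors of its two end disks. What remains is $M(G)$: the punctured end disks are the boundary spheres at the two vertices of $e_j$, and the deleted annulus $\partial D^2\times[-1,1]$ is the cusp of $e_j$. By (A), the graph $G^*$ is hyperbolic and $\vol(G^*)=\vol(G)$.

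Inserting $q_j$ full twists is the same as filling the cusp $c_j$ along the slope $-1/q_j$. Thus $M(G')$ is a Dehn filling of $M(G^*)$. If $G'$ has no vertices, apply (B). Otherwise apply (B) to the double of $M(G^*)$, with mirror-image slopes on the two halves, and then use (C).
\end{proof}

The restriction to large twisting can be removed at the price of one extra arc.

\begin{lem}\label{anyunzip}
Let $G'$ be obtained from a hyperbolic graph $G$ by unzipping an edge $e$ with any number $h$ of half-twists, and let $s$ be either of the two new strings. There is an arc $a$ in the neighborhood $N$ of $e$, with both ends on $s$, such that $G'\cup a$ is a hyperbolic graph of volume greater than $\vol(G)$.
\end{lem}

\begin{proof}
Let $u$ be a vertex of $e$, and let $f$ be the edge-end at $u$ that is continued by $s$. Add a short arc $a$ from $f$ to $e$; this is a triangle move at $u$. Make a second triangle move where $a$ meets $e$. The second triangle separates $e$ into disjoint edges $e'$ and $e''$ (Figure~\ref{extra}). Unzip them with $2q$ and $h-2q$ half-twists. For large $q$, Lemmas~\ref{triangle} and~\ref{unzip} show that the result is hyperbolic, with volume greater than $\vol(G)+4v_8-1$. If $a$ is erased, the twists add up to $h$ and we see $G'$. Since $2q$ is even, both ends of $a$ lie on $s$.
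\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=7mm,y=7mm,thick]
\draw (-3,1.2)--(-2,0)--(-3,-.8) (3,.8)--(2,0)--(3,-.8)
 (-2,0)--(2,0) (-.5,0)--(0,.6)--(.5,0);
\draw (-2.7,.84) to[out=40,in=90] (0,.6);
\node at (-3.25,1.3){$f$};
\node at (-1.1,1.75){$a$};
\node at (-1.95,-.35){$u$};
\node at (-1.1,-.35){$e'$};
\node at (1.25,-.35){$e''$};
\node at (3.9,0){$\to$};
\begin{scope}[shift={(8.3,0)}]
\draw (-3.6,1.2)--(-2.9,.35)--(2.9,.35)--(3.4,.8)
 (-3.5,-.8)--(-2.9,-.35)--(2.9,-.35)--(3.4,-.8);
\draw (-3.39,.945) to[out=40,in=90] (0,.35);
\twistbox{-2.4}{-.8}{2q}
\twistbox{.6}{2.6}{h-2q}
\node at (-1.4,1.85){$a$};
\end{scope}
\end{tikzpicture}
\caption{Two large twists with sum $h$}
\label{extra}
\end{figure}

A \emph{chord} of $k$ is an arc that meets $k$ exactly in its two endpoints.

\begin{lem}\label{chords}
The union of $k$ with some finite collection of pairwise disjoint chords is a hyperbolic graph of volume greater than $V+1$.
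\end{lem}

\begin{proof}
Present $k$ as the plat closure of a braid $\beta$ on an even number $n\ge4$ of strings. By stabilizing, we may suppose that $2(n-2)v_8>V+1$. For any $n$-string braid $\alpha$, drawn vertically, let $L(\alpha)$ be the union of $\alpha$ with two horizontal segments, the \emph{rails}, which run from the first string to the last through the top and bottom endpoints. The four corners are not vertices. Then $L(\beta)$ consists of $k$ and some disjoint chords, namely the rail segments between positions $2i$ and $2i+1$.

It therefore suffices to show that every $L(\alpha)$ can be made into a hyperbolic graph of volume at least $2(n-2)v_8$ by attaching disjoint arcs at interior points of its strings. We use induction on the number of crossings of $\alpha$.

If there are none, join the midpoints of the first and last strings by an arc that goes around the outside of $L(\alpha)$ in the plane. With three strings this graph would be $T$, and each further string is added by a triangle move at an end of the outer arc. Lemma~\ref{triangle} applies.

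Now suppose that arcs have been attached to $L(\alpha)$, and that a crossing is to be added at the top of $\alpha$. If it involves the first or last string, then the two strings to be crossed issue from the same vertex. An isotopy that twists them about this vertex creates the crossing.

Otherwise the rail segment between the two strings is an edge $e$. Make a triangle move at its left vertex, and unzip $e$ with $\pm1$ half-twists (Figure~\ref{crossing}). Regard the side of the triangle opposite $e$ as part of the top rail. Of the two strings made by the unzip, one continues the rail to the right, and the other, $s$, descends into the braid. Straightening the rail and sliding $s$ across the neighboring vertex gives the desired crossing, of either sign. By Lemmas~\ref{triangle} and~\ref{anyunzip}, one more arc with its ends on $s$ makes the new graph hyperbolic, with larger volume than before. All of this takes place near $e$, away from the arcs attached earlier.
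\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=7mm,y=7mm,thick]
\draw[line width=1.8pt] (-1.3,1)--(1.3,1);
\draw (-.6,1)--(-.6,-1) (.6,1)--(.6,-1);
\node at (0,1.35){$e$};
\node at (2.1,0){$\to$};
\begin{scope}[shift={(4.3,0)}]
\draw (-1.4,1)--(-1,.6)--(-.4,0)--(-1,-.6)--(-1.4,-1)
 (-1,.6)--(-1,-.6) (-.4,0)--node[above]{$e$}(.5,0)
 (1.3,1)--(.5,0)--(1.3,-1);
\end{scope}
\node at (6.5,0){$\to$};
\begin{scope}[shift={(8.7,0)}]
\draw[line width=1.8pt] (-1.3,1)--(-.7,.6)--(-.7,-.6)--(-.18,-.155)
 (.18,.155)--(.7,.6)--(1.3,1);
\draw (-.7,-.6)--(-1.3,-1) (-.7,.6)--(.7,-.6)--(1.3,-1);
\node at (.95,-.35){$s$};
\end{scope}
\node at (10.9,0){$=$};
\begin{scope}[shift={(13,0)}]
\draw[line width=1.8pt] (-1.3,1)--(1.3,1);
\draw (-.6,1)--(-.6,.6)--(.6,-.6)--(.6,-1)
 (.6,1)--(.6,.6)--(.17,.17) (-.17,-.17)--(-.6,-.6)--(-.6,-1);
\node at (.85,-.35){$s$};
\end{scope}
\end{tikzpicture}
\caption{Making a crossing; the top rail is drawn heavily}
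\label{crossing}
\end{figure}

One more combination of the moves is needed. Choose an edge-end $f$ at a vertex of a hyperbolic graph. Make a triangle move there, and unzip the side opposite $f$ with a large even number of half-twists. We call this a \emph{lasso move on $f$} (Figure~\ref{lasso}). It takes place in as small a ball about the vertex as we wish. Afterwards $f$ terminates on a new unknotted circle in the ball, and the other two edge-ends have been joined into an unknotted arc that winds around this circle. By Lemmas~\ref{triangle} and~\ref{unzip}, a lasso move preserves hyperbolicity and increases volume.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=7mm,y=7mm,thick]
\draw (-1.3,.9)--(0,-.3)--(1.3,.9) (0,-.3)--(0,-2);
\node at (.35,-1.7){$f$};
\node at (2.2,-.4){$\to$};
\begin{scope}[shift={(4.4,0)}]
\draw (-1.3,.9)--(-.65,.3)--(.65,.3)--(1.3,.9)
 (-.65,.3)--(0,-1)--(.65,.3) (0,-1)--(0,-2);
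\node at (.35,-1.7){$f$};
\end{scope}
\node at (6.6,-.4){$\to$};
\begin{scope}[shift={(9.3,0)}]
\draw (-1.8,.9)--(-1.2,.35)--(1.2,.35)--(1.8,.9) (0,-1.3)--(0,-2);
\draw[rounded corners] (0,-1.3)--(-1.6,-.35)--(1.6,-.35)--(0,-1.3);
\twistbox{-.6}{.6}{2q}
\node at (.35,-1.7){$f$};
\end{scope}
\end{tikzpicture}
\caption{Lasso move}
\label{lasso}
\end{figure}

\begin{lem}\label{lassos}
There is a hyperbolic graph $G=k\cup\bigcup_{i=1}^r(a_i\cup O_i)$ of volume greater than $V+1$, in which the $O_i$ are circles and the $a_i$ are pairwise disjoint edges running from $k$ to $O_i$. Moreover, there are $3$-balls $B_i'\subset\Int B_i$ such that
\begin{itemize}
\item[\rm(a)] the $B_i$ are disjoint from each other and from $k$, and $O_i$ is an unknot in $\Int B_i'$;
\item[\rm(b)] $a_i$ misses $B_j$ for $j\ne i$, and once it has reached $B_i'$ it never leaves $B_i$.
\end{itemize}
\end{lem}

\begin{proof}
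Begin with the graph of Lemma~\ref{chords}, and make a lasso move on one end of each chord. This changes $k$ only by an isotopy. The $i$th chord becomes an edge $a_i$ from $k$ to a circle $P_i$ disjoint from $k$.

Choose a small ball $B_i$ about the vertex of $P_i$, and inside it make a lasso move on one of the two ends of the loop $P_i$. This joins $a_i$ to the other end. Thus $a_i$ is prolonged once around $P_i$, and it now terminates on a circle $Q_i\subset\Int B_i$.

Finally, choose a small ball $B_i'\subset\Int B_i$ about the vertex of $Q_i$, meeting $a_i$ only in a terminal segment. Inside it make a lasso move on one end of $Q_i$. Then $a_i$ is prolonged once around $Q_i$, and it terminates on an unknot $O_i\subset\Int B_i'$ (Figure~\ref{three}). From the point where it first reaches $B_i'$, the edge $a_i$ lies in $B_i'\cup Q_i\subset B_i$.
\end{proof}

\begin{figure}[ht]
\centering
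\begin{tikzpicture}[x=9mm,y=8mm,thick]
\draw[line width=1.8pt] (-5,4.55)--(4.5,4.55);
\node at (4.8,4.55){$k$};
\draw (-4.4,4.55)--(-4.4,3.4);
\draw[dotted] (-4.4,3.4)--(-4.4,1.2);
\draw[rounded corners] (-4.4,1.2)--(-4.4,-.35)--(3.8,-.35)--(3.8,3.85)
 --(-3.7,3.85)--(-3.7,2.55)--(2.5,2.55)--(2.5,.35)--(-2.5,.35)
 --(-2.5,1.5)--(-1.3,1.5);
\draw[rounded corners] (-1.3,1.15) rectangle (1.3,1.85);
\twistbox{-.7}{.7}{2q_2}
\begin{scope}[shift={(0,2.2)}]\twistbox{-.7}{.7}{2q_3}\end{scope}
\begin{scope}[shift={(0,4.2)}]\twistbox{-.7}{.7}{2q_1}\end{scope}
\draw[thin,dashed] (-1.95,.85) rectangle (2.1,3);
\draw[thin,dashed] (-3.1,-.9) rectangle (3.2,3.3);
\node at (-4.75,.4){$a_i$};
\node at (1.7,1.45){\small$O_i$};
\node at (-1.55,2.18){\small$B_i'$};
\node at (2.8,2.95){\small$B_i$};
\end{tikzpicture}
\caption{A chord after three lasso moves}
\label{three}
\end{figure}

Unzip all the edges $a_i$ of this graph with many half-twists. The effect is to join each $O_i$ to $k$ by a band with core $a_i$, so the result is a knot $\tilde k$. By Lemma~\ref{unzip}, it is hyperbolic and has volume greater than $V$. This is statement (iii).

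Build an annulus $C\subset S^3\times[0,1]$ upward from $k\times\{0\}$. First create each $O_i$ by a local minimum inside $B_i'$, as (a) permits. Then attach the $r$ bands by saddles, arriving at $\tilde k\times\{1\}$, which we orient by means of $C$. There are no local maxima, and so statement (iv) holds.

Let $X$, $\tilde X$ and $W$ be the exteriors of $k$, $\tilde k$ and $C$. Recall that a critical point of index $j$ on $C$ contributes a handle of index $j+1$ to $W$ (see \cite{Go} or \cite[Section 6.2]{GS}). A meridian of the circle born at a minimum passes once over the corresponding $1$-handle. The $2$-handle of a saddle equates the meridians at the two ends of its band, joined along the core.

\begin{lem}\label{equiv}
The inclusion $X\hookrightarrow W$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Work in a level between the minima and the saddles. Let $y_i$ be the point where $a_i$ first reaches $B_i'$, and let the loop $x_i$ generate $\pi_1(B_i'\setminus O_i,y_i)\cong\Z$. The part of $W$ below this level is homotopy equivalent, relative to $X$, to $X$ with the circles $x_i$ attached at the points $y_i$.

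The $i$th $2$-handle is attached along a product $\mu_i\nu_i$ of loops based at $y_i$. The loop $\mu_i$ runs back along $a_i$, goes once around a meridian of $k$, and returns. By (b) it avoids the interior of every $B_j'$, so it can be pushed straight down into $X$. The loop $\nu_i$ runs forward along $a_i$, goes once around a meridian of $O_i$, and returns. By (b) it lies in $B_i\setminus O_i$. The group of this space is infinite cyclic, since $O_i$ is unknotted, and hence $\nu_i$ is homotopic to $x_i^{\pm1}$ as a based loop.

Up to homotopy equivalence relative to $X$, then, $W$ is obtained from $X$ by adding the circles $x_i$ and attaching $2$-cells along the loops $\mu_ix_i^{\pm1}$, with $\mu_i$ in $X$. Each $x_i$ is a free face of its $2$-cell, so this complex collapses onto $X$.
\end{proof}

We can now prove statement (i). Read from the top down, $C$ has only saddles and maxima. Hence $W$ is built from $\tilde X\times[0,1]$ with handles of index $2$ and $3$, and the composition
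$$\phi\colon\pi\tilde k\longrightarrow\pi_1W\cong\pi k$$
is onto. The boundary of a tubular neighborhood of $C$ is a product $T^2\times[0,1]$ joining $\partial X$ to $\partial\tilde X$, and we connect the basepoints along it. The product structure shows that the meridian and longitude of $\tilde k$ are sent to $m$ and $lm^p$, for some integer $p$. A longitude lies in the commutator subgroup, so $p=0$. Thus $\tilde k\succeq_1k$.

For statement (ii), note that $\partial W$ is the union of $\tilde X$ and $X\cup(T^2\times[0,1])$, and that the latter deformation retracts to $X$. For any local coefficient system $A$ on $W$, Poincar\'e--Lefschetz duality and Lemma~\ref{equiv} give
$$H_j(W,\tilde X;A)\cong H^{4-j}(W,X;A)=0\quad\text{for all }j.$$
The inclusions therefore induce isomorphisms
\begin{equation}\label{iso}
H_*(\tilde X;A)\cong H_*(W;A)\cong H_*(X;A).
\end{equation}
Take $A=\Z[t^{\pm1}]$, with a meridian acting as multiplication by $t$. The outer terms are then the Alexander invariants of $\tilde k$ and $k$, and the isomorphisms are $\Z[t^{\pm1}]$-linear. Theorem~\ref{main} is proved. \qed

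\begin{proof}[Proof of Corollary~\ref{perfect}]
Take $A=\Z[\pi k]$ in \eqref{iso}. Then $H_1(\tilde X;A)$ is the abelianization of $\ker\phi$, while $H_1(X;A)$ is the first homology of the universal cover of $X$, which vanishes.
\end{proof}

\end{document}
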